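\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\smatng}{\mathbb S_n(\mathbb R^g)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Convexity Beyond LMIs]{Dimension-Free Convexity Beyond LMIs:
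Convex Projections of Free Semi-Algebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helton and McCullough proved that a bounded convex free basic open
semi-algebraic set is the solution set of a Linear Matrix Inequality
(LMI). This paper shows that the corresponding statement for problems
with auxiliary unknowns is false, even approximately.

Let $p$ be a symmetric matrix-valued polynomial in freely non-commuting
variables $(x,z)$ with $p(0)\succ0$. For each $n$, let $\cD_p(n)$ be the
component of $0$ among the tuples $(X,Z)$ of symmetric $n\times n$
matrices satisfying $p(X,Z)\succ0$. Discarding $Z$ gives the projection
$\pi(\cD_p)$. When $p$ is affine linear, the projection is convex and is
called freely SDP representable.

The main theorem says: {\it for every $R$ there is a $p$, with $\cD_p$
bounded, such that $\pi(\cD_p)$ is convex for every $n$, but no freely
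SDP representable set approximates it within the factor $R$. Moreover,
membership in $\pi(\cD_p)$ is NP-hard to decide within the factor $R$.}
Thus the free analog of the Helton--Nie conjecture fails. The proof
rests on a bound, linear in $n$, for the size of the dilations needed in
a matrix convex hull of quantum expanders.
\end{abstract}

\maketitle

\section{Introduction}

The main result of this paper refutes a statement which free convexity
has made plausible:
\smallskip

\centerline{\it A convex dimension-free polynomial problem is a
semi-definite program.}
\smallskip

A problem is dimension-free if its unknowns are matrices and its
constraints are the same non-commutative polynomial inequalities for all
matrix sizes. When the feasible set is convex in all of the unknowns,
the statement is the theorem of Helton and McCullough \cite{HM12}. They
took it as evidence that the dimension-free problems of systems
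engineering offer no convexity other than that of LMIs. The theorem has
since been extended, reproved and made effective
\cite{HM14,Kr19,HKMV21}; see \cite{Vo24} for a survey.

Often, however, a problem becomes convex only after some unknowns are
eliminated. The convex set is then a projection of a non-convex one.
Free semi-algebraic sets are not closed under projection
\cite{HM12,DNT23}, so the theorem of \cite{HM12} does not apply. The
natural question is whether a convex projection of a free semi-algebraic
set is always a projection of the solution set of an LMI.

The commutative version of this question is the Helton--Nie conjecture
\cite{HN09}. It was disproved by Scheiderer \cite{Sc18}, and it fails
even for hyperbolicity cones \cite{OAI26}. These examples do not answer
the free question, in which a single polynomial must produce a convex
set in every dimension. The same requirement is responsible for the
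rigidity in \cite{HM12}. Nor is it enough to pass to a matrix convex
hull, as studied in \cite{HKM16}. Such a hull involves dilations of
unbounded size, and Alekseev, Netzer and Thom \cite{ANT19} showed that
it need not be semi-algebraic even for $n=1$. In particular, it need not
be a projection.

Here we construct matrix convex hulls in which dilations of size $O(n)$
suffice. They turn out to be projections, and they are flexible enough
to encode any problem in NP.

Several ingredients are borrowed. The use of property (T), and more
generally of quantum expanders, to produce uniformly separated tuples of
matrices comes from operator space theory \cite{JP95,Pi14}. The
separation argument in Section \ref{sec:short} is in the spirit of
Effros and Winkler \cite{EW97}. The encoding of computations follows
Cook and Fagin \cite{Co71,Fa74}, and encoding computations in matrix
relations is by now familiar \cite{Sl19}. Replacing relations by small
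errors is a theme of the lifting theory of $C^*$-algebras \cite{Lo97}.

The rest of the introduction gives the definitions needed to state the
result.

\subsection{Free Polynomials and their Positivity Sets}
All matrices are real unless stated otherwise. Write $\smatng$ for the
$g$-tuples of symmetric $n\times n$ matrices. A {\bf free polynomial} is
a finite sum $p=\sum p_w w$, where the $w$ are words in non-commuting
symmetric variables and the $p_w$ are matrices. Its value at a tuple $X$
is $\sum p_w\otimes w(X)$. It is {\bf symmetric} if it is unchanged when
the words are reversed and the coefficients are transposed.

For a symmetric $p$ with $p(0)\succ0$, let $\cD_p(n)$ be the component
of $0$ in the set of $n\times n$ tuples at which $p$ is positive
definite. The graded set $\cD_p=(\cD_p(n))$ is a {\bf free basic open
semi-algebraic set} in the sense of \cite{HM12}.

Inclusions and convexity of graded sets are understood for each $n$
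separately, while {\bf bounded} means bounded in operator norm uniformly
in $n$. A graded set is {\bf matrix convex} if it is closed under direct
sums and under $X\mapsto V^TXV$ for contractions $V$. Matrix convex sets
are convex.

\subsection{Projections and SDP Representations}
If $p$ has variables $(x_1,\dots,x_g,z_1,\dots,z_h)$, the
{\bf projection} of $\cD_p$ is given by
\[
 \pi(\cD_p)(n)=\{X\in\smatng:\ (X,Z)\in\cD_p(n)\text{ for some }Z\}.
\]
A graded set $\cS$ is {\bf freely SDP representable} if there is a monic
linear pencil
\begin{equation}\label{eq:pencil}
 L(X,Z)=I+\sum_j A_j\otimes X_j+\sum_i M_i\otimes Z_i
\end{equation}
such that $\cS(n)=\{X:\ L(X,Z)\succ0\text{ for some }Z\}$ for all $n$.
These sets are also called free spectrahedrops \cite{HKM17}. For each
$i$, we allow $M_i$ and $Z_i$ to be either both symmetric or both
skew-symmetric. This is more generous than the definition in
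\cite{HM12}, and so it strengthens the following theorem.

\begin{theorem}\label{thm:main}
For every positive integer $R$ there is a symmetric free polynomial $p$
with rational coefficients such that $p(0)\succ0$, the set $\cD_p$ is
bounded, and $\cK=\pi(\cD_p)$ has the following properties.
\begin{enumerate}[(i)]
\item $\cK$ is matrix convex.
\item No freely SDP representable set $\cS$ satisfies
 $\cK\subset\cS\subset R\cK$.
\item Given $n$ and $X\in\smatng$ with integer entries, it is NP-hard to
 distinguish the case $X\in\cK(n)$ from the case $X\notin R\cK(n)$.
\end{enumerate}
\end{theorem}

Item (ii) does not depend on any hypothesis from complexity theory.

Section \ref{sec:short} proves the bound on dilations, and Section
\ref{sec:family} constructs the tuples to which it is applied. Section
\ref{sec:equations} describes these tuples by polynomial equations,
which Section \ref{sec:strict} converts into strict inequalities. The
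theorem is proved in Section \ref{sec:proof}. Section \ref{sec:rag}
shows that free SDP representability of a convex projection is
undecidable.

\section{Preliminaries}\label{sec:prelim}

This section records two elementary lemmas. The operator norm is
$\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

Let $\cG$ be a collection of symmetric $g$-tuples of various sizes. Let
$\cone(\cG)(n)$ consist of the finite sums of pairs
\[
 (V^TV,\ V^TYV),\qquad Y\in\cG,
\]
where $V$ has $n$ columns. This graded cone is preserved by all
congruences $(H,X)\mapsto(V^THV,V^TXV)$. The {\bf hull} of $\cG$ is the
graded set of those $X$ with $(I,X)\in\cone(\cG)$.

Let $e_0,\dots,e_g$ be the standard basis of $\RR^{g+1}$, and define a
tuple $B$ by
\[
 B_j=\sqrt g\,(e_0e_j^T+e_je_0^T),\qquad 1\le j\le g .
\]

\begin{lemma}\label{lem:B}
\begin{enumerate}[(i)]
\item The set $\cone(B)(n)$ is closed. Each of its elements has the form
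 $(V^TV,\,V^T(B\otimes I_{(g+1)n})V)$.
\item If $\pm gX_j\preceq H$ for all $j$, then $(H,X)\in\cone(B)$.
\item A symmetric tuple $A$ satisfies
 $\frac1g\sum A_j\otimes B_j\preceq I$ if and only if
 $\frac1g\sum A_j^2\preceq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone is the image of the positive semi-definite block matrices
$Z=(Z_{ij})_{i,j=0}^g$ under
\begin{equation}\label{eq:choi}
 H=\sum_i Z_{ii},\qquad X_j=\sqrt g\,(Z_{0j}+Z_{j0}).
\end{equation}
Since $\tr H=\tr Z$, the image is closed. Each $Z$ is a sum of at most
$(g+1)n$ positive semi-definite matrices of rank one. This proves (i).

Compressing $B$ to the vector $(e_0\pm e_j)/\sqrt2$ gives the scalar
tuple with $\pm\sqrt g$ in position $j$ and zeros elsewhere. Combining
these tuples with the positive semi-definite weights
$\frac12(H/g\pm X_j/\sqrt g)$ gives (ii). Item (iii) is a Schur
complement computation.
\end{proof}

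The second lemma permits the use of non-symmetric auxiliary unknowns.

\begin{lemma}\label{lem:sym}
Every square matrix $M$ can be written as $Z_1+Z_2Z_3$, where the $Z_i$
are symmetric and have norm at most $\max(1,\|M\|)$.
\end{lemma}

\begin{proof}
Let $Z_1$ and $K$ be the symmetric and skew parts of $M$. The canonical
form of $K$ provides a symmetric orthogonal $Z_2$ with $Z_2K=-KZ_2$.
Take $Z_3=Z_2K$.
\end{proof}

\section{Separated Families and Short Dilations}\label{sec:short}

A {\bf symmetry} is a symmetric orthogonal matrix. For $g$-tuples $Y,Y'$
of symmetries, possibly of different sizes, put
\[
 \Psi_{Y,Y'}(Z)=\frac1g\sum_j Y_jZY_j'.
\]
This operator is self-adjoint for the trace inner product, and its
matrix is $\frac1g\sum Y_j\otimes Y_j'$. Its fixed vectors are exactly
the intertwiners of $Y$ and $Y'$.

\begin{definition}
Let $0<\lambda<1$. A collection $\cA$ of $g$-tuples of symmetries is
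{\bf $\lambda$-separated} if $\Psi_{Y,Y'}\preceq\lambda$ for distinct
$Y,Y'\in\cA$, and $\Psi_{Y,Y}\preceq\lambda$ on the matrices of trace
zero for each $Y\in\cA$.
\end{definition}

The members of such a collection are irreducible and pairwise
inequivalent. The next proposition is the reason that a hull can be a
projection.

\begin{proposition}\label{prop:short}
Let $r\ge1$ and $\lambda=1/(2r^2)$, and suppose $\cA$ is
$\lambda$-separated. Every element of $\cone(\{B\}\cup r\cA)(n)$ is the
sum of an element of $\cone(B)(n)$ and a pair
\[
 (V^TV,\ rV^TYV),
\]
where $Y$ is a direct sum of members of $\cA$ of total size at most
$4r^4n$.
\end{proposition}

\begin{proof}
Choose such a decomposition with the size $D$ of $Y$ as small as
possible. We may assume $D>0$. Let $\mathcal M$ be the commutant of $Y$,
and let $\EE$ be the orthogonal projection of the $D\times D$ matrices
onto $\mathcal M$. This is the conditional expectation: it is positive,
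unital, trace preserving, and an $\mathcal M$-bimodule map. Decomposing
into blocks and using separation gives
\begin{equation}\label{eq:gap}
 \langle\Psi_{Y,Y}G,G\rangle\le\|\EE G\|_2^2+\lambda\|G\|_2^2
\end{equation}
for every $G$.

For $Z\in\mathcal M$ let $F(Z)=(V^TZV,\,rV^TZYV)$. Suppose that
$F(Z)\in\cone(B)$ for some non-zero $Z\succeq0$ in $\mathcal M$, and
scale so that $\|Z\|=1$. Then $F(Z)$ can be absorbed into the first
summand, with $V$ replaced by $(I-Z)^{1/2}V$. The range of $I-Z$ is a
proper reducing subspace, on which $Y$ is again equivalent to a direct
sum of members of $\cA$. This contradicts the choice of $D$.

Hence the compact convex set
$\{F(Z):Z\in\mathcal M,\ Z\succeq0,\ \tr Z=1\}$ misses the closed cone
$\cone(B)(n)$. So there are symmetric $n\times n$ matrices
$A_0,\dots,A_g$ such that
\[
 (H,X)\mapsto\tr(A_0H)-\frac1g\sum\tr(A_jX_j)
\]
is non-negative on the cone and negative on the compact set. The first
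condition says $A_0\otimes I\succeq\frac1g\sum A_j\otimes B_j$. It
implies $A_0\succeq0$. After adding a small multiple of $I$, we may
assume $A_0\succ0$. Replace $A_j$ by $A_0^{-1/2}A_jA_0^{-1/2}$ for
$j\ge1$. Lemma \ref{lem:B}(iii) now gives $\frac1g\sum A_j^2\preceq I$.

The second condition says that, for every non-zero $Z\succeq0$ in
$\mathcal M$, the matrix $\eta=Z^{1/2}VA_0^{1/2}$ satisfies
\begin{equation}\label{eq:eta}
 \|\eta\|_2^2<\frac rg\sum\tr(A_j\eta^TY_j\eta).
\end{equation}
In particular $\eta\ne0$ for all such $Z$, so $\EE(VA_0V^T)$ is positive
definite. Take $Z$ to be its inverse. Write $\eta=G\Omega$, where
$G=(\eta\eta^T)^{1/2}$ and $\Omega$ is a contraction. Then
\[
 \EE(G^2)=I,\qquad \|G\|_2^2=D,\qquad \operatorname{rank}G\le n .
\]

The matrices $A_j'=\Omega A_j\Omega^T$ also satisfy
$\frac1g\sum A_j'^{\,2}\preceq I$. Moreover,
\[
 \tr(A_j\eta^TY_j\eta)
 =\langle G^{1/2}A_j'G^{1/2},\,G^{1/2}Y_jG^{1/2}\rangle
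\]
and $\|G^{1/2}A_j'G^{1/2}\|_2^2\le\tr(A_j'^{\,2}G^2)$. Applying the
Cauchy--Schwarz inequality to \eqref{eq:eta}, and then \eqref{eq:gap},
gives
\[
 D^2\le r^2D\,\langle\Psi_{Y,Y}G,G\rangle
 \le r^2D\,(\|\EE G\|_2^2+\lambda D).
\]
Thus $\|\EE G\|_2^2\ge D/(2r^2)$. On the other hand,
$G\preceq\frac12(I+G^2)$ implies $0\preceq\EE G\preceq I$. Therefore
\[
 \|\EE G\|_2^2\le\tr G\le\sqrt{nD}.
\]
The two estimates give $D\le4r^4n$.
\end{proof}

A tuple which is left out of $\cA$ is detected by a linear pencil.

\begin{lemma}\label{lem:out}
Let $r,\lambda$ be as above. Suppose $Y'\notin\cA$ and $\cA\cup\{Y'\}$
is $\lambda$-separated. If $(H,X)\in\cone(\{B\}\cup r\cA)$ has the same
size as $Y'$, then
\[
 \frac1g\sum\tr(Y_j'X_j)\le\tr H .
\]
\end{lemma}

\begin{proof}
The inequality $\frac1g\sum Y_j'\otimes X_j\preceq I\otimes H$ holds for
$(I,B)$ by Lemma \ref{lem:B}(iii). It holds for $(I,rY)$, $Y\in\cA$,
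because $r\lambda\le1$. It passes to sums and congruences, so it holds
on the cone. Evaluate it at the vector $\sum e_i\otimes e_i$.
\end{proof}

\section{A Separated Family which Encodes Satisfiability}\label{sec:family}

This section first produces a family with some spectral gap, and then
enlarges the gap.

\subsection{The Basic Family}
The group $\Gamma=SL_3(\mathbb Z)$ is generated by six elementary
matrices. Each is conjugated to its inverse by a diagonal involution,
and so is a product of two involutions. Fix involutions
$\gamma_1,\dots,\gamma_{12}$ which generate $\Gamma$. We use two known
results.

\begin{enumerate}[(a)]
\item (Kazhdan; see \cite{BHV08}.) There is a $\kappa>0$ such that
 $\sum_j\|\gamma_j\xi-\xi\|^2\ge\kappa\|\xi\|^2$ in every orthogonal
 representation of $\Gamma$ without non-zero fixed vectors.
\item (Justesen \cite{Ju72}, after padding with zeros.) There are
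 $\delta>0$ and, for all large $\nu$, linear encodings
 $\mathbb F_2^{\lfloor\delta\nu\rfloor}\to\mathbb F_2^\nu$, computable
 in time polynomial in $\nu$, such that the codewords of distinct
 messages differ in at least $\delta\nu$ places.
\end{enumerate}

Let $q$ be a large prime, let $\chi$ be the quadratic character of
$\mathbb F_q$, and put $\nu=q^2+q+1$. The group $\Gamma$ acts, through
its quotient $SL_3(\mathbb F_q)$, on the real functions $f$ on
$\mathbb F_q^3\setminus\{0\}$ which satisfy $f(a\xi)=\chi(a)f(\xi)$. Use
as coordinates the values of $f$ at the vectors whose first non-zero
entry is $1$. This gives a representation $\phi_q$ by signed permutation
matrices of size $\nu$.

The commutant of $\phi_q$ consists of the scalars. Indeed, a commuting
matrix is an invariant kernel with $K(a\xi,b\xi')=\chi(ab)K(\xi,\xi')$.
If $\xi,\xi'$ are independent, some group element fixes $\xi'$ and
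multiplies $\xi$ by a non-square, so $K(\xi,\xi')=0$. Transitivity makes
$K(\xi,\xi)$ constant.

If $\gamma\ne1$, then $\gamma$ is not scalar modulo $q$ for large $q$,
so it fixes at most $q+2$ points of the projective plane. Hence
\begin{equation}\label{eq:regular}
 \lim_{q\to\infty}\frac1\nu\tr\phi_q(\gamma)=0\qquad(\gamma\ne1).
\end{equation}

For a codeword $\zeta\in\mathbb F_2^\nu$ define a $14$-tuple of
symmetries by
\[
 U(q,\zeta)=\bigl(I,\ \phi_q(\gamma_1),\dots,\phi_q(\gamma_{12}),\
 \operatorname{diag}((-1)^{\zeta_i})\bigr).
\]
Let $\cU$ be the collection of all these tuples.

\begin{lemma}\label{lem:basic}
There is a $\lambda_0<1$ such that $\|\Psi_{U,U'}\|\le\lambda_0$ for
distinct $U,U'\in\cU$, and each $\Psi_{U,U}$ has norm at most
$\lambda_0$ on the matrices of trace zero.
\end{lemma}

\begin{proof}
Since $U_1=I$, we have $\Psi_{U,U'}\succeq-\frac67$. Also
\[
 \langle Z-\Psi_{U,U'}Z,Z\rangle=\frac1{28}\sum_j\|U_jZU_j'-Z\|_2^2 .
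\]
It suffices to bound the right side below by a fixed multiple of
$\|Z\|_2^2$. If the primes differ, or if they agree and $\tr Z=0$, this
follows from (a).

In the remaining case, the primes agree and the codewords differ. Write
$Z=aI+Z_0$ with $\tr Z_0=0$. By (a), the sum controls $\|Z_0\|_2^2$. By
(b),
\[
 \|U_{14}ZU_{14}'-Z\|_2\ge2\sqrt\delta\,\|aI\|_2-2\|Z_0\|_2 ,
\]
so the sum controls $\|aI\|_2^2$ as well.
\end{proof}

Encode Boolean formulas as non-zero messages by prefixing $0\cdots01$.
Let $\cF\subset\cU$ consist of
\begin{enumerate}[(i)]
\item the tuples $U(q,0)$ with $q\equiv1\pmod4$; and
\item the tuples $U(q,\zeta)$, where $\zeta$ is the codeword of a
 satisfiable formula.
\end{enumerate}
A tuple $U$ of size $\nu$ can be read as a word of length $\nu^2$ over
the alphabet $\Sigma=\{0,1,-1\}^{14}$. The letter in position $i+\nu i'$
lists the $(i,i')$ entries of $U$, for $0\le i,i'<\nu$. Read in this
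way, $\cF$ is a language in NP.

\subsection{Enlarging the Gap}
Fix positive integers $c,m,b$. Choose words $w_1,\dots,w_c$ of length
$m$ in $14$ letters and a $b\times b$ signed permutation matrix $O$. For
$U\in\cU$ form the symmetry
\begin{equation}\label{eq:atom}
 \begin{pmatrix}0&G\\G^T&0\end{pmatrix},\qquad
 G=O\otimes w_1(U)\otimes\cdots\otimes w_c(U).
\end{equation}
Let $Y^U$ be the tuple of these symmetries, indexed by all choices of
$(O,w_1,\dots,w_c)$. Repeat each entry equally often so that the length
$g$ of the tuple is a perfect square.

\begin{lemma}\label{lem:amplify}
If $\max(\lambda_0^m,1/b)\le\lambda<1$, then $U\mapsto Y^U$ is one to
one and $\{Y^U:U\in\cU\}$ is $\lambda$-separated.
\end{lemma}

\begin{proof}
The operator $\Psi_{Y^U,Y^{U'}}$ is the average of the maps
\[
 \begin{pmatrix}Z_{11}&Z_{12}\\Z_{21}&Z_{22}\end{pmatrix}\mapsto
 \begin{pmatrix}GZ_{22}G'^T&GZ_{21}G'\\
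 G^TZ_{12}G'^T&G^TZ_{11}G'\end{pmatrix}.
\]
The average of $OZO$ is $Z^T/b$. Hence the operator has norm at most
$1/b$ on the off-diagonal blocks.

The average of $OZO^T$ is $(\tr Z/b)I$. So the average of
$Z\mapsto GZG'^T$ is the tensor product of the projection onto the
scalars with $c$ copies of $\Psi_{U,U'}^m$. The same holds for its
adjoint. If $U\ne U'$, this map has norm at most $\lambda_0^m$. If
$U=U'$, it fixes $I$ and has norm at most $\lambda_0^m$ on $I^\perp$. In
the latter case the remaining eigenvectors are $I\oplus I$ and
$I\oplus-I$, with eigenvalues $1$ and $-1$.
\end{proof}

\section{Equations for a Family in NP}\label{sec:equations}

This section describes $\cF$ by finitely many polynomial equations. The
solutions act on a tensor power of $\RR^\nu$, which leaves room for a
computation. The tuple $Y^U$ is irreducible on a space only $2b$ times
larger, so the equations cost no more than a constant factor in size.

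Here the variables $y=(y_1,y_2,\dots)$ need not be symmetric, and words
may involve their transposes. The description comes with an estimate,
which is needed in the next section.

\begin{proposition}\label{prop:eq}
Let $\cF\subset\cU$ be any language in NP. There are an integer $c$, a
finite list of variables $y$ containing
$\sigma,s_1,\dots,s_c,u_1,\dots,u_{14}$, a finite set $\cR=\cR^T$ of
polynomials with rational coefficients, and a class of common zeros of
$\cR$, called {\bf standard solutions}, with the following properties.
\begin{enumerate}[(i)]
\item Each standard solution belongs to some $U\in\cF$, and every
 $U\in\cF$ occurs. If $U$ has size $\nu$, the solution acts on
 $(\RR^\nu)^{\otimes c}$ by matrices of norm at most $2$. The variable
 $u_j$ acts as $U_j$ on the first factor, $s_l$ acts as the truncated
 shift on the $l$-th factor, and $\sigma$ permutes the factors
 cyclically.
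\item For each $N\ge2$ there are a direct sum $\hat y_N$ of standard
 solutions (possibly empty) and a column $v_N$ of polynomials such that,
 for every polynomial $f$,
 \begin{equation}\label{eq:cert}
  f-v_N^Tf(\hat y_N)v_N=\sum_i\beta_i\,w_i\rho_iw_i' .
 \end{equation}
 Here each $\rho_i$ is in $\cR$ or is one of $s_l^N,(s_l^T)^N$. The
 words $w_i,w_i'$ have length at most $N^C$, and
 $\sum|\beta_i|\le\exp(N^C)$. The constant $C$ depends on $f$ but not on
 $N$.
\end{enumerate}
\end{proposition}

\subsection{The Equations}
We use the tableau construction of \cite{Co71} in its usual form for
tilings. There are an integer $k\ge2$ and a finite set of tiles
$\theta$, each labelled by a letter of $\Sigma$ or by a blank. Certain
horizontal pairs and certain vertical pairs of tiles are forbidden, as
are certain tiles along each of the four edges. For $\nu\ge2$, a word of
length $\nu^2$ is in $\cF$ if and only if the $\nu^k\times\nu^k$ square
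has a tiling whose bottom row is labelled by that word followed by
blanks. Let $\ell_j(\theta)$ be the $j$-th entry of the label of
$\theta$, with $\ell_j(\theta)=0$ if the label is blank.

Put $c=4k$. A basis vector of $(\RR^\nu)^{\otimes c}$ has an index
$i=(i_1,\dots,i_c)$ with $0\le i_l<\nu$. The first $k$ entries are the
digits of a column number, least significant first. The next $k$ are the
digits of a row number. The last $2k$ entries specify a second cell.

The variables are $s_l,d_l,a_l$ for $1\le l\le c$, together with $a_0$,
$\sigma$, the $u_j$, and one $t_\theta$ for each tile. Abbreviate
\[
 \alpha_l=1-s_ls_l^T,\quad \omega_l=1-s_l^Ts_l,\quad
 \alpha=\alpha_1\cdots\alpha_c,\quad z_l=a_l^T\omega_l,
\]
\[
 S=\sum_{l=1}^kz_1\cdots z_{l-1}s_l,\qquad
 S'=\sum_{l=k+1}^{2k}z_{k+1}\cdots z_{l-1}s_l .
\]
The set $\cR$ expresses the following equations and their transposes.

\begin{enumerate}[(R1)]
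\item $\alpha_ls_l=0$, $d_l=d_l^T$, $d_l\alpha_l=\alpha_l$ and
 $2d_ls_l=s_ld_l$. The elements $s_l,s_l^T,d_l$ commute with
 $s_{l'},s_{l'}^T,d_{l'}$ for $l\ne l'$. Also
 $\omega_1\omega_l(d_1-d_l)=0$ and $\alpha_1\omega_1=0$.
\item $\sigma s_l=s_{l+1}\sigma$ (indices modulo $c$) and
 $\sigma\alpha=\alpha$. Also $a_l=\alpha_l+\frac12s_la_l$ for $l\ge1$,
 and $a_0=\alpha+\frac12s_1s_2a_0$.
\item The $t_\theta$ are mutually orthogonal symmetric idempotents with
 sum $1$. Each commutes with every $d_l$, with $s_l$ for $l>2k$, and
 with every $\sigma^{2k}t_{\theta'}(\sigma^T)^{2k}$.
\item $t_{\theta'}St_\theta=0$ for each forbidden horizontal pair
 $(\theta,\theta')$, and $t_{\theta'}S't_\theta=0$ for each forbidden
 vertical pair. Further, $t_\theta\Pi=0$ if $\theta$ is forbidden in the
 region $\Pi$. The regions are the four edges
 \[
  \alpha_1\cdots\alpha_k,\quad\omega_1\cdots\omega_k,\quad
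  \alpha_{k+1}\cdots\alpha_{2k},\quad\omega_{k+1}\cdots\omega_{2k};
 \]
 the input region $\alpha_3\cdots\alpha_{2k}$, where blank tiles are
 forbidden; and the rest of the bottom row,
 $\alpha_{k+1}\cdots\alpha_{2k}-\alpha_3\cdots\alpha_{2k}$, where all
 other tiles are forbidden.
\item Each $u_j$ commutes with $s_l$ and $s_l^T$ for $l\ge2$, and
 \[
  d_1u_ja_0=\sum_\theta\ell_j(\theta)\,t_\theta\,a_1a_2\alpha .
 \]
\end{enumerate}

A tiling $\tau$ for $U\in\cF$ gives the following standard solution. On
the $l$-th factor let
\[
 s_le_i=e_{i+1},\qquad d_le_i=2^{-i}e_i,\qquad
 a_l=\sum_i2^{-i}e_ie_0^T,
\]
where $e_\nu=0$. Let $a_0=\sum_i2^{-i}(s_1s_2)^i\alpha$. Let $\sigma$
and $u_j$ be as in (i). Let $t_\theta$ project onto the basis vectors
whose first cell carries the tile $\theta$.

Then $\alpha_l$ and $\omega_l$ project onto $i_l=0$ and $i_l=\nu-1$. Up
to positive weights, $S$ and $S'$ move the first cell one step right and
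one step up. Both sides of the last equation in (R5) send the basis
vector of index $0$ to the vector with entry $2^{-i-i'}(U_j)_{ii'}$ at
$(i,i',0,\dots,0)$, and both kill the other basis vectors. So (R1)--(R5)
hold, and item (i) of Proposition \ref{prop:eq} follows.

\subsection{Solving the Equations}

\begin{proof}[Proof of Proposition \ref{prop:eq}(ii)]
Write $f\equiv f'$ if $f-f'$ has an expansion like the right side of
\eqref{eq:cert}, with $C$ independent of $N$. The argument below has a
bounded number of steps. At each step, earlier congruences are
multiplied on both sides by polynomials of degree $N^{O(1)}$ whose
coefficients have absolute sum $\exp(N^{O(1)})$, and at most
$\exp(N^{O(1)})$ of the results are added. In particular, moving one
factor past many others is a single telescoping sum. The only divisions
are by numbers of modulus at least $2^{-cN}$. Hence the required bounds
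are preserved throughout.

\smallskip
{\it One shift.} Fix $l$, omit it from the notation, and put
$x_i=s^i\alpha_l$. Since $\alpha_l^2\equiv\alpha_l$,
\[
 \sum_{i<N}x_ix_i^T\equiv1-s^N(s^T)^N\equiv1 .
\]
Also $dx_i\equiv2^{-i}x_i$. As $d$ is symmetric, $x_i^Tx_j\equiv0$ for
$i\ne j$. It follows that $x_ix_i^Tx_i\equiv x_i$. Therefore the
elements $q_i=x_i^Tx_i$ satisfy
\[
 q_0\equiv\alpha_l,\qquad q_N\equiv0,\qquad
 q_jq_i\equiv q_iq_j\equiv q_j\quad(i\le j).
\]
Thus $f_{l,\nu}=q_{\nu-1}-q_\nu$, for $1\le\nu\le N$, are orthogonal
projections with sum $\alpha_l$, modulo $\equiv$. We have
$s^if_{l,\nu}\equiv0$ for $i\ge\nu$. The remaining elements
$s^if_{l,\nu}$ satisfy
\[
 (s^if_{l,\nu})^T(s^{i'}f_{l,\nu'})
 \equiv\delta_{ii'}\delta_{\nu\nu'}f_{l,\nu},\qquad
 \sum_{i<\nu\le N}(s^if_{l,\nu})(s^if_{l,\nu})^T\equiv1 .
\]

\smallskip
{\it All the shifts.} Multiply these commuting systems together. The
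last two equations of (R1) show that
$f_{1,\nu_1}\cdots f_{c,\nu_c}\equiv0$ unless
$\nu_1=\dots=\nu_c\ge2$. Put
\[
 f_\nu=f_{1,\nu}\cdots f_{c,\nu},\qquad
 \eps_{\nu,i}=s_1^{i_1}\cdots s_c^{i_c}f_\nu\qquad(0\le i_l<\nu).
\]
Then $\sum\eps_{\nu,i}\eps_{\nu,i}^T\equiv1$ and
$\eps_{\nu,i}^T\eps_{\nu',i'}\equiv\delta_{\nu\nu'}\delta_{ii'}f_\nu$.
So, modulo $\equiv$, a polynomial $f$ is determined by its matrix
$(\eps_{\nu,i}^Tf\eps_{\nu',i'})$, and passage to this matrix respects
products and transposes.

The matrices of $s_l$ and $d_l$ are the standard ones, multiplied by
$f_\nu$. By (R2) the same holds for $\sigma$, since
$\sigma f_\nu\equiv f_\nu$. It holds for $a_0,\dots,a_c$ after their
equations are iterated $N$ times.

\smallskip
{\it The tiles.} The projection $\sum_i\eps_{\nu,i}\eps_{\nu,i}^T$ is
congruent to a polynomial in $s_c$ and $s_c^T$. Hence it commutes with
each $t_\theta$ and each $u_j$. By (R3), the matrix of $t_\theta$ is
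therefore diagonal, and its entries $t_\theta(\nu,i)$ depend only on
$\nu$ and the first cell $(i_1,\dots,i_{2k})$. For each cell, these
entries are orthogonal projections with sum $f_\nu$. Since $\sigma^{2k}$
exchanges the two cells, the last condition of (R3) says that all of
these entries commute.

For an assignment $\tau$ of a tile to each cell, put
\[
 f_{\nu,\tau}=\prod_{\text{cells }i}t_{\tau(i)}(\nu,i).
\]
These $\exp(N^{O(1)})$ elements are orthogonal projections with sum
$f_\nu$. By (R4), $f_{\nu,\tau}\equiv0$ unless $\tau$ is a tiling for
some $U\in\cF$.

\smallskip
{\it The input.} By the commutation relations in (R5), the matrix of
$u_j$ acts on the first index only. Denote its entries by
$u_j(\nu;i,i')$. Multiply the last equation of (R5) on the right by
$f_\nu$, and on the left by $\eps_{\nu,(i,i',0,\dots,0)}^T$. Cancelling
$2^{-i-i'}$ gives
\[
 u_j(\nu;i,i')\equiv
 \sum_\theta\ell_j(\theta)\,t_\theta(\nu,(i,i',0,\dots,0)).
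\]
Thus $u_j(\nu;i,i')f_{\nu,\tau}\equiv(U_j)_{ii'}f_{\nu,\tau}$ when
$\tau$ is a tiling for $U$.

\smallskip
Let $\hat y_N$ be the direct sum of the standard solutions over all such
$(\nu,\tau)$ with $\nu\le N$. Let $v_N$ be the column with entries
$(\eps_{\nu,i}f_{\nu,\tau})^T$. We have shown that $v_N^Tv_N\equiv1$ and
that $y\equiv v_N^T\hat y_Nv_N$, variable by variable. Also $v_Nv_N^T$
is congruent to the diagonal matrix with entries $f_{\nu,\tau}$, which
commutes with $\hat y_N$ and its transpose. Taking transposes, products
and sums gives \eqref{eq:cert}.
\end{proof}

\section{From Equations to Strict Inequalities}\label{sec:strict}

An open set cannot impose the equations $\cR$ exactly. Instead we bound
the errors by an unknown matrix $T$. Further inequalities force $T$ to
be doubly exponentially small wherever the shifts are long, and this
outweighs the factor $\exp(N^C)$ in Proposition \ref{prop:eq}.

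Fix a positive integer $r$, and let $c$ be given by Proposition
\ref{prop:eq}. Choose $m$ and $b$ as in Lemma \ref{lem:amplify} for
$\lambda=1/(2r^2)$. Put
\[
 \cA=\{Y^U:U\in\cF\},\qquad \widehat\cC=\cone(\{B\}\cup r\cA).
\]
In a standard solution, $\sigma^{l-1}u_j(\sigma^T)^{l-1}$ acts as $U_j$
on the $l$-th factor. So \eqref{eq:atom} defines a tuple $\bY$ of
symmetric $2b\times2b$ matrix polynomials in $y$ whose value at a
standard solution belonging to $U$ is $Y^U$. In formulas involving
$\bY$, the other matrices are tacitly tensored with $I_{2b}$.

\begin{definition}\label{def:witness}
Consider square matrices of a common size: a tuple $y$, symmetric
matrices $P$ and $T$, and a symmetric matrix $H_x$ for each
$x\in\{s_1,s_1^T,\dots,s_c,s_c^T\}$. Call the $y_i$, the $y_i^T$ and $P$
{\bf letters}. These matrices form a {\bf witness} if the following
inequalities hold for all letters $z$ and all $x$.
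\begin{enumerate}[(W1)]
\item $0\prec T\prec I$, \ $z^Tz\prec9I$, \ and \ $z^TT^6z\prec9T^6$.
\item $T^2\prec H_x^2\prec\frac14I$ \ and \ $H_xT^6H_x\prec T^6$.
\item $F^TF\prec T^6$ whenever $F$ is one of
 \[
  \rho(y)P\quad(\rho\in\cR),\qquad Tz-zT,\qquad Pz-zP,\qquad
  H_xx-xH_x^2 .
 \]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:soft}
There is a positive integer $\Lambda$ such that every witness, of any
size, satisfies
\[
 \bigl(P^2+\Lambda T,\ rP\,\bY(y)P\bigr)\in\widehat\cC .
\]
\end{proposition}

\begin{proof}
Choose a smooth real function $\psi$ supported in $[\frac12,2]$ with
$\sum_{j\ge0}\psi(2^jt)^2=1$ for $0<t<1$. Put $\psi_j=\psi(2^jT)$, and
let $Q_j$ be the spectral projection of $T$ for $[2^{-j-1},2^{-j+1}]$.
Only finitely many $Q_j$ are non-zero.

Fix $j$ and put $N=N_j=\lceil\log_2(3j+4)\rceil$. The symbol $\lesssim$
denotes an inequality up to a factor $\exp(N^C)$, with $C$ independent
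of $j$ and of the witness. Let $w$ be a word in the letters, of length
$|w|=N^{O(1)}$. For every $F$ in (W3), condition (W1) gives
\begin{equation}\label{eq:Fw}
 \|FwQ_j\|\le\|T^3wQ_j\|\le3^{|w|}\|T^3Q_j\|\lesssim2^{-3j}.
\end{equation}
Moving $P$ to the left through $w$, one letter at a time, it follows
that
\begin{equation}\label{eq:rho}
 \|\rho(y)\,wPQ_j\|\lesssim2^{-3j}\qquad(\rho\in\cR).
\end{equation}

Next let $x$ be $s_l$ or $s_l^T$. Put $H=H_x$ and $F=Hx-xH^2$. The
difference $Hx^N-x^NH^{2^N}$ is a sum of $2^N-1$ terms
$x^aH^iFH^{i'}x^{a'}$ with $a+a'=N-1$. By (W2), multiplication by $H$
increases neither $\|\xi\|$ nor $\|T^3\xi\|$. So the estimate
\eqref{eq:Fw} applies to each term, however large $i$ and $i'$ are.
Using $T^2\prec H^2$, $\|H\|\le\frac12$ and $2^N\ge3j$, we obtain
\[
 \|Tx^NwQ_j\|\le\|Hx^NwQ_j\|\lesssim2^{-2^N}+2^{-3j}\lesssim2^{-3j}.
\]
Move $T$ to the right using \eqref{eq:Fw}. Since
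$\|T^{-1}Q_j\|\le2^{j+1}$, this gives
\begin{equation}\label{eq:nil}
 \|x^NwQ_j\|\lesssim2^{-2j}.
\end{equation}

Put $\bY_0=I$ and $V_j=v_N(y)P\psi_j$. For $0\le i\le g$, let
$W_i=P\,\bY_i(y)P$. Apply \eqref{eq:cert} to the entries of $\bY_i$, and
multiply on the left by $\psi_jP$ and on the right by $P\psi_j$. By
\eqref{eq:rho} and \eqref{eq:nil},
\[
 \|V_j^T\bY_i(\hat y_N)V_j-\psi_jW_i\psi_j\|\lesssim2^{-2j}.
\]

By \eqref{eq:Fw}, $\|[T,W_i]Q_j\|\lesssim2^{-3j}$. Since $Q_j$ commutes
with $T$, Duhamel's formula gives
$\|[e^{\sqrt{-1}\,tT},W_i]Q_j\|\le|t|\,\|[T,W_i]Q_j\|$ for real $t$.
Fourier inversion for the function $\psi(2^j\,\cdot)$ then yields
$\|[\psi_j,W_i]Q_j\|\lesssim2^{-2j}$. Consequently
\[
 V_j^T\bY_i(\hat y_{N_j})V_j=W_i\psi_j^2+E_{ij}Q_j,\qquad
 \|E_{ij}\|\le\exp(N_j^C)\,2^{-2j}.
\]

Sum over $j$ and put $E_i=\sum_jE_{ij}Q_j$. Then $E_i$ is symmetric, and
\begin{equation}\label{eq:almost}
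 \bigl(P^2+E_0,\ r(W_1+E_1),\dots,r(W_g+E_g)\bigr)\in\widehat\cC .
\end{equation}
Because $N_j=O(\log(j+2))$, there is an integer $\Lambda_0$, independent
of the witness, with
\[
 \|E_iT^{-1}\|\le\sum_{j\ge0}\exp(N_j^C)\,2^{1-j}\le\Lambda_0 .
\]
Thus $E_i^2\preceq\Lambda_0^2T^2$. Operator monotonicity of the square
root gives $\pm E_i\preceq\Lambda_0T$. Let $\Lambda=(1+gr)\Lambda_0$. By
Lemma \ref{lem:B}(ii),
$(\Lambda T-E_0,-rE_1,\dots,-rE_g)\in\widehat\cC$. Adding this element
to \eqref{eq:almost} completes the proof.
\end{proof}

\section{Theorem \ref{thm:main}}\label{sec:proof}

Keep the notation of Section \ref{sec:strict}. Let $\cC$ be the hull of
$\{B\}\cup r\cA$. It is bounded and matrix convex, and by Lemma
\ref{lem:B}(ii) it contains a neighborhood of $0$. Hence its interior
\[
 \cK=\bigcup_{0<\theta<1}\theta\,\cC
\]
is also matrix convex.

\subsection{The Polynomial}

\begin{theorem}\label{thm:proj}
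For every language $\cF\subset\cU$ in NP and every positive integer $r$,
there is a symmetric $p$ with rational coefficients such that
$p(0)\succ0$, the set $\cD_p$ is bounded, and $\pi(\cD_p)=\cK$.
\end{theorem}

\begin{proof}
Let $\mu=4r^4$. For $X\in\smatng$, the auxiliary unknowns are matrices
$y,P,T,H_x$ of size $\mu n$, a $2b\mu n\times n$ matrix $V$, and a
$(g+1)^2n\times n$ matrix $V_0$. Put
\begin{align*}
 \Delta_0&=I-V_0^TV_0-V^T(P^2+\Lambda T)V,\\
 \Delta_j&=X_j-V_0^T(B_j\otimes I)V_0-rV^TP\,\bY_j(y)PV .
\end{align*}
Impose (W1)--(W3), together with
\begin{equation}\label{eq:final}
 V^TV\prec I,\qquad \pm g\Delta_j\prec\Delta_0\quad(1\le j\le g).
\end{equation}
All of these inequalities hold at the {\it base point}, where
$H_x=\frac13I$, $T=\frac14I$, and the other unknowns, including $X$, are
zero.

Write each auxiliary unknown as its base value plus a block matrix with
$n\times n$ blocks, and symmetrize the block matrix in the cases of $P$,
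$T$ and $H_x$. Write each block as $Z_1+Z_2Z_3$ in three new symmetric
variables subject to $Z_i^2\prec25I$. The number of variables does not
depend on $n$. Let $p$ be the direct sum of the symmetric polynomials
expressing all the inequalities. It has rational coefficients, since $g$
is a square, and $p(0)\succ0$.

Suppose $p(X,Z)\succ0$. Then $(I,X)$ is the sum of
\[
 (\Delta_0,\dots,\Delta_g),\qquad V_0^T(I,B\otimes I)V_0,\qquad
 V^T\bigl(P^2+\Lambda T,\ rP\,\bY(y)P\bigr)V .
\]
Each lies in $\widehat\cC$, by Lemma \ref{lem:B}(ii) and Proposition
\ref{prop:soft}. So $X\in\cC$. It follows that $\cD_p$ is bounded. Since
projections of open sets are open, $\pi(\cD_p)\subset\cK$.

Conversely, let $X=\theta X'$ with $X'\in\cC(n)$ and $0<\theta<1$. Apply
Proposition \ref{prop:short} and Lemma \ref{lem:B}(i) to $(\theta I,X)$.
The tuple $Y$ obtained has size at most $\mu n$, and it is equivalent to
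$\bY(\hat y)$ for a direct sum $\hat y$ of standard solutions. Pad to
size $\mu n$ by putting $y=\hat y\oplus0$ and $P=I\oplus0$, and pad $V$
with zeros.

On a standard summand, let $H_{s_l}$ multiply the basis vector of index
$i$ by $3^{-2^{i_l}}$. Define $H_{s_l^T}$ in the same way, with
$\nu-1-i_l$ in place of $i_l$. On the padding let $H_x=\frac13I$.
Finally let $T=tI$. Every $F$ in (W3) is zero, $\Delta_j=0$ for $j\ge1$,
and $\Delta_0=(1-\theta)I-\Lambda tV^TV$. So all the inequalities hold
for small $t>0$, and Lemma \ref{lem:sym} supplies a $Z$ with
$p(X,Z)\succ0$.

It remains to join $(X,Z)$ to $0$. First multiply $V$ and $V_0$ by $u$
and $X$ by $u^2$, with $u$ decreasing from $1$ to $0$. Then move $P$,
$y$, the $H_x$ and $T$ linearly to their base values, in that order.
Along this path every $F$ in (W3) stays zero, and all the inequalities
persist. Each move scales some of the blocks, which is accomplished by
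scaling $Z_1$ and $Z_3$. At the end, scale every $Z_2$ to $0$. Thus
$(X,Z)\in\cD_p(n)$.
\end{proof}

\subsection{SDP Representable Sets and Moments}
The obstruction to an SDP representation is that approximate membership
in an SDP representable set depends only on limiting moments. Write
$\overline{\tr}$ for the normalized trace.

\begin{proposition}\label{prop:moments}
Let $\cS$ be freely SDP representable. Let $X^k\in\cS$ and
$\widetilde X^k$ be bounded sequences of symmetric tuples, of any sizes.
Suppose that $\overline{\tr}\,w(X^k)$ and
$\overline{\tr}\,w(\widetilde X^k)$ converge to the same limit for every
word $w$. Then, for each $\eta>0$ and all large $k$, there is an
$H\succ0$ such that
\[
 \overline{\tr}\,H\le1+\eta,\qquad
 H^{-1/2}\widetilde X^kH^{-1/2}\in\cS .
\]
\end{proposition}

\begin{proof}
Let $L$, as in \eqref{eq:pencil}, represent $\cS$. We first arrange that
the auxiliary unknowns are bounded.

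Suppose the span of the symmetric $M_i$ contains a non-zero $M\succeq0$.
Then $L(X,Z)+tM\otimes I\succ0$ for large $t$ if and only if the
compression of $L(X,Z)$ to $\ker M\otimes\RR^n$ is positive definite. So
compressing $L$ to $\ker M$ does not change $\cS$. (If $\ker M=0$, then
$\cS$ contains every tuple and there is nothing to prove.) Hence we may
assume that there is no such $M$, and that the $M_i$ are linearly
independent.

Choose $Z^k$ with $L(X^k,Z^k)\succ0$. Compressing the second tensor
factor to a real unit vector $\xi$ bounds
$\sum\langle Z_i^k\xi,\xi\rangle M_i$ from below, uniformly in $k$ and
$\xi$. By the assumption just made, the symmetric $Z_i^k$ are uniformly
bounded. Compressing to a complex unit vector now gives a positive
definite matrix with bounded trace. This bounds the skew $Z_i^k$ as
well.

Pass to a subsequence along which all normalized moments of $(X^k,Z^k)$
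converge. The GNS construction gives a von Neumann algebra with a
faithful normal tracial state, containing operators $(x,z)$ with these
moments. They satisfy $L(x,z)\succeq0$. The trace preserving conditional
expectation $\EE$ onto the von Neumann algebra generated by $x$ is
completely positive, so $L(x,\EE z)\succeq0$.

Let $\eta'>0$. Approximate each $\EE z_i$ in $L^2$ by a polynomial
$f_i(x)$ with complex coefficients, self-adjoint or skew-adjoint
according to the type of $z_i$. If the approximation is close enough,
the negative part of $L(x,f(x))$ has normalized trace less than $\eta'$.
The moments of $\widetilde X^k$ converge to those of $x$. So the same
bound holds for the Hermitian matrix
$L(\widetilde X^k,f(\widetilde X^k))$ for all large $k$. Taking real
parts entrywise gives an admissible real tuple $Z$ and a real
$J\succeq0$ with
\[
 L(\widetilde X^k,Z)+J\succeq0,\qquad\overline{\tr}\,J<\eta'.
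\]

Let $\ell$ be the size of $L$, and let $J_{ii}$ be the diagonal blocks
of $J$. Then $J\preceq I_\ell\otimes\ell\sum_iJ_{ii}$. Put
$H=(1+\eta')I+\ell\sum_iJ_{ii}$, so that
\[
 L(\widetilde X^k,Z)+I_\ell\otimes(H-I)\succ0 .
\]
Conjugating by $I_\ell\otimes H^{-1/2}$ shows that
$H^{-1/2}\widetilde X^kH^{-1/2}\in\cS$. Finally,
$\overline{\tr}\,H\le1+(1+\ell^2)\eta'$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:proj} to the family $\cF$ of Section
\ref{sec:family}, with $r=4R$. This gives $p$ and item (i). By
construction,
\begin{equation}\label{eq:in}
 2R\,Y^U\in\cK\qquad\text{for }U\in\cF .
\end{equation}
For $U\in\cU\setminus\cF$ and $H\succ0$, Lemmas \ref{lem:amplify} and
\ref{lem:out} give
\begin{equation}\label{eq:notin}
 H^{-1/2}(2R\,Y^U)H^{-1/2}\in R\cK\quad\Longrightarrow\quad
 \overline{\tr}\,H\ge2 .
\end{equation}

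To prove (ii), suppose $\cK\subset\cS\subset R\cK$ with $\cS$ freely SDP
representable. Consider the tuples $2R\,Y^{U(q,0)}$. By
\eqref{eq:regular} and \eqref{eq:atom}, all their normalized moments
converge as $q\to\infty$. Let $X^k$ run through those with
$q\equiv1\pmod4$, and let $\widetilde X^k$ run through those with
$q\equiv3\pmod4$. By \eqref{eq:in}, $X^k\in\cS$. Proposition
\ref{prop:moments}, with $\eta=\frac12$, now contradicts
\eqref{eq:notin}.

To prove (iii), take a Boolean formula. In polynomial time one can find
a prime $q$ for which the formula fits into a message, compute its
codeword $\zeta$, and write down the integer tuple
$X=2R\,Y^{U(q,\zeta)}$, which has size $2b\nu^c$. If the formula is
satisfiable, then $X\in\cK$ by \eqref{eq:in}. If not, then
$X\notin R\cK$ by \eqref{eq:notin} with $H=I$.
\end{proof}

\section{Free Real Algebraic Geometry}\label{sec:rag}

\subsection{Recognizing SDP Representable Sets}
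There is an algorithm which tests whether a free semi-algebraic set has
an LMI representation \cite{HKMV21}. For projections there is no
corresponding test, even when convexity is known in advance.

\begin{corollary}
No algorithm decides whether $\pi(\cD_p)$ is freely SDP representable,
given a symmetric $p$ with rational coefficients for which
$p(0)\succ0$, $\cD_p$ is bounded and $\pi(\cD_p)$ is matrix convex.
\end{corollary}

\begin{proof}
Given a Turing machine, let $\cF$ consist of the tuples $U(q,0)$ such
that $q\equiv1\pmod4$ and the machine halts on the empty input within
$q$ steps. A tile system for $\cF$ can be computed from the machine. The
constants $C$ and $\Lambda$ in Sections \ref{sec:equations} and
\ref{sec:strict} can be computed from the tile system. So the polynomial
$p$ of Theorem \ref{thm:proj}, with $r=4$, can be computed as well.

If the machine halts, the proof of Theorem \ref{thm:main}(ii) shows that
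$\cK$ is not freely SDP representable. If it does not halt, then $\cF$
is empty. In that case $\cK$ consists of the tuples $X$ for which
\eqref{eq:choi} has a solution $Z\succ0$ with $H=I$. Solve these
equations for $Z_{00}$ and the symmetric parts of the $Z_{0j}$, center
the remaining unknowns at $Z=I/(g+1)$, and multiply by $g+1$. The result
is a monic pencil representing $\cK$.
\end{proof}

\subsection{Outside Perspectives}

\begin{remark}
The obstruction found here differs from Scheiderer's. By Proposition
\ref{prop:short}, only finitely many members of $\cA$ contribute to
$\cC(n)$. Hence each $\cC(n)$ is the projection of an ordinary
spectrahedron. What fails is the existence of one pencil for all $n$.
This paper does not decide whether a single level of a convex free
projection can fail to be the projection of a spectrahedron.
\end{remark}

\begin{remark}
For systems engineering, Theorem \ref{thm:main} marks the limit of the
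conclusion drawn in \cite{HM12}. Convexity in all the unknowns forces an
LMI. Convexity after elimination forces neither a free SDP
representation nor, unless P${}={}$NP, an efficient approximation
algorithm. The polynomial $p$ constructed here is very large and does
not come from a physical system. It remains to be seen whether the same
phenomenon occurs in a small problem of control theory.
\end{remark}

\end{document}
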